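\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}

\begin{document}

\title{Rotation angles and reflexivity of solvable $2$-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the 2-knots whose closed fibre is the Hantzsche-Wendt manifold
or a $Nil$-manifold with base orbifold $S(3,3,3)$,
by means of a single comparison of rotation angles.
This gives a short proof of Hillman's theorem that knots of the first kind
are never reflexive.
It also shows that his companion assertion,
that knots of the second kind are always reflexive, is false:
the reflexive ones are exactly the 2-twist spins.
We correct the normal forms for the strict weight orbits
and the list of symmetries of these knots,
and answer a question of Hillman and Howie.
\end{abstract}

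\maketitle

At most two inequivalent 2-knots share a given exterior \cite{Gl},
and a knot is {\it reflexive\/} if there is only one.
In \cite{Hi10} Hillman studied two classes of fibred 2-knots with solvable group:
those whose closed fibre is the flat Hantzsche-Wendt manifold $HW$,
and those whose closed fibre is a $Nil$-manifold $M(e,\eta)$ with base $S(3,3,3)$.
His main theorem asserts that no knot in the first class is reflexive
and that every knot in the second class is.
It also lists the strict weight orbits,
and says which knots are amphicheiral, invertible or doubly slice.

That theorem cannot be proved as it stands, because three of its assertions are false.
We shall prove the true assertions, and the correct forms of the others,
for all the knots in both classes.
For a given closed fibre the knot exteriors are classified by an integer $m\geq0$,
which measures how far the meridian translates along its axis.
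If the fibre is $HW$ then no knot is reflexive, as Hillman asserted (Theorem 5).
His determination of the doubly slice knots in the two classes also stands (Theorem 8).
The three corrections are as follows.
\begin{enumerate}
\item A knot with closed fibre $M(e,\eta)$ is reflexive if and only if $m=0$,
that is, if and only if it is a 2-twist spin (Theorem 7).
Thus each such fibre carries infinitely many knots which are not reflexive.
\item Every knot in either class is strongly $+$amphicheiral.
It remains true that only $\tau_34_1$ and its Gluck reconstruction
are $-$amphicheiral or invertible (Theorems 5 and 7).
\item The normal forms $u^nt$ for the strict weight orbits in \cite{Hi10}
become unique only when $n$ is required to be nonnegative (Theorems 4 and 6).
\end{enumerate}

Hillman and Howie \cite{HH} later found further knots with closed fibre $M(e,1)$,
and asked whether any of them is reflexive.
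These are the knots for which $m$ is prime to 3, and so the answer is no.
They too are $+$amphicheiral, contrary to a claim in \cite{HH}.

The argument of \cite{Hi10} goes through presentations of the automorphism groups,
lists of centralizers and normalizers,
and a separate framing calculation for each symmetry.
We need none of these.
We regard each meridian as an isometry of the universal cover of the fibre,
whose orthogonal part is a rotation through some angle $\alpha$.
The two knots with that meridian correspond to the two ways,
$\alpha$ and $\alpha-2\pi$, of measuring the angle,
and we show that a homeomorphism of knots preserves the angle up to sign (Theorem 2).
The results on reflexivity and symmetry are all read off from this.

Detecting the Gluck twist by a proper homotopy in a covering space is an idea of
Cappell and Shaneson \cite{CS} and Gordon \cite{Go}.
It was developed in \cite{HP} and is used in Theorem 3 of \cite{Hi10}.
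Framings given by paths of rotations appear in \cite{HP,Hi10}.
The reflexivity of 2-twist spins is Litherland's \cite{Li},
and the non-reflexivity of $\tau_34_1$ is a case of results in \cite{Go,Pl}.
Section 8 follows Hillman's argument, and we claim no simplification there.
We use no result of \cite{Hi10}.
All references to that paper are to the arXiv text.

\section{meridians as isometries}

Let $G$ be $\mathbb{R}^3$ with the group law $p\cdot q=p+q+\frac12[p,q]$,
where either $[p,q]=0$ (the flat case) or $[p,q]=(p_1q_2-p_2q_1)e_3$ (the $Nil$ case).
The isometries of $G$ are the maps $\phi=(b,B):p\mapsto b\cdot Bp$,
where $B\in O(3)$ is an automorphism of $G$ \cite{Sc}.
We call $B$ the {\it orthogonal part\/} of $\phi$.
In both cases $\phi$ is an affine map of $\mathbb{R}^3$ with determinant $\det B$,
and $\phi(p\cdot q)=\phi(p)\cdot Bq$.

In the $Nil$ case $B=diag[\bar B,\det\bar B]$ with $\bar B\in O(2)$, so $\det B=1$,
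and $\phi$ covers an isometry $\bar\phi$ of the plane $\mathbb{C}=G/\mathbb{R}e_3$.
Each isometry of the plane has a lift, which is unique up to vertical translations.
An isometry $\phi$ centralizes the vertical translations
if $\bar\phi$ preserves orientation, and inverts them otherwise.

Let $F=\Gamma\backslash G$ be $HW$ or a $Nil$-manifold with base $S(3,3,3)$.
Then $H_1(\Gamma)$ is finite.
The orthogonal parts of the elements of $\Gamma$ form the holonomy group,
which is $(Z/2Z)^2$ or $Z/3Z$.
For $HW$ we take the translation lattice to be cubic,
with edges along the axes of the three half-turns in the holonomy group.
In the $Nil$ case the centre of $\Gamma$ is generated by a vertical translation $h$,
and $P=\Gamma/\langle h\rangle$ is the plane crystallographic group of $S(3,3,3)$.

Let $N$ be the normalizer of $\Gamma$ in $Isom(G)$.
We say that $\theta\in N$ is {\it meridianal\/} if it preserves orientation
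and $\theta_*-1$ is invertible on $H_1(\Gamma)$.
Such a $\theta$ acts nontrivially on the holonomy group,
which is a quotient of $H_1(\Gamma)$.
Hence its orthogonal part is a nontrivial rotation,
and in the $Nil$ case $\bar\theta$ reverses orientation.
A {\it symmetry\/} of $\theta$ is a pair $(\phi,\delta)\in N\times\{\pm1\}$
such that $\phi\theta\phi^{-1}=\theta^\delta$.

\begin{lemma}
Each automorphism $\psi$ of $\Gamma$ is conjugation by some $\phi\in N$,
which is unique in the flat case and unique up to vertical translations in the $Nil$ case.
If $\theta$ is meridianal and $\psi\theta\psi^{-1}=\theta^\delta$ in $Aut(\Gamma)$
then $\phi$ may be chosen so that $(\phi,\delta)$ is a symmetry of $\theta$.
\end{lemma}

\begin{proof}
By Bieberbach's theorem, an automorphism of a crystallographic group
is conjugation by an affine map.
The map is unique if the holonomy fixes no nonzero vector.
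For $HW$ its linear part permutes the three axes and preserves the cubic lattice,
and so is orthogonal.
This settles the flat case.

The affine map inducing an automorphism of $P$ preserves a lattice and
normalizes a rotation group of order 3, and so it too is an isometry.
Lift it to $\phi$.
Then $\psi(g)=\chi(g)\phi g\phi^{-1}$,
where $\chi$ is a homomorphism from $\Gamma$ to the vertical translations,
and $\chi$ is trivial since $H_1(\Gamma)$ is finite.
Under the last hypothesis $\phi\theta\phi^{-1}=c^2\theta^\delta$
for some vertical translation $c$.
Since $\theta$ inverts $c$, the pair $(c^{-1}\phi,\delta)$ is a symmetry.
\end{proof}

If $\theta$ is meridianal let $\pi_\theta=\Gamma\rtimes\langle w\rangle$,
where $w$ acts as $\theta$.
This group is solvable and has commutator subgroup $\Gamma$,
so its weight elements (normal generators) are the elements of $\Gamma w^{\pm1}$.
A {\it strict weight orbit\/} is an orbit of weight elements under the
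automorphisms which preserve the coset $\Gamma w$.
Each element of this coset splits $\pi_\theta$ as a semidirect product.
Therefore two such elements lie in the same strict weight orbit if and only if
their actions on $\Gamma$ are conjugate in $Aut(\Gamma)$.

\section{knots from mapping tori}

We work in the TOP locally flat category.
Knots are {\it equivalent\/} if the pairs $(S^4,K)$ are homeomorphic,
without regard to orientations.
A self-homeomorphism of $(S^4,K)$ has {\it type\/} $(d,\delta)$
if it has degree $d$ on $K$ and degree $\delta$ on the meridian,
and hence degree $d\delta$ on $S^4$.
The knot is $+$amphicheiral, $-$amphicheiral or invertible
if there is a homeomorphism of type $(1,-1)$, $(-1,1)$ or $(-1,-1)$, respectively.
It is {\it strongly\/} so if there is an involution of that type.

We shall use the following standard facts.
\begin{itemize}
\item[(a)] Homotopy 4-spheres are homeomorphic to $S^4$.
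In a 4-manifold, submanifolds have normal bundles which are unique up to ambient isotopy,
and homotopic circles are ambient isotopic \cite{FQ}.
\item[(b)] A closed 4-manifold with Euler characteristic 0 whose group is
torsion-free and polycyclic of Hirsch length 4 is aspherical,
and every isomorphism between the groups of two such manifolds
is induced by a homeomorphism.
(See Theorem 8.1 of \cite{Hi} and \S11.5 of \cite{FQ}.)
\item[(c)] If $\rho:S^1\to SO(3)$ is essential then the map
$(v,s)\mapsto\rho(s)v$ from $S^2\times S^1$ to $S^2$
is not homotopic to a map which is independent of $s$ \cite{Gl}.
(Its Hopf construction is the nonzero element of $\pi_4(S^3)$.)
\end{itemize}

Let $\theta$ be meridianal, with orthogonal part $A$.
The group $\pi_\theta$ acts affinely on $G\times\mathbb{R}=\mathbb{R}^4$,
by $g(p,s)=(gp,s)$ for $g\in\Gamma$ and $w(p,s)=(\theta p,s+1)$.
The quotient $M_\theta$ is a mapping torus with fibre $F$.
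Let $\widehat M=\langle w\rangle\backslash\mathbb{R}^4$.

Let $\ell$ be the axis of $A$, and let $R(a)$ be rotation about $\ell$ through the angle $a$.
Orient $\ell$ so that
\[A=R(\alpha_0)=R(\alpha_1),\quad\text{where}\quad
0<\alpha_0\leq\pi\quad\text{and}\quad\alpha_1=\alpha_0-2\pi.\]
A {\it section\/} is a smooth path $\gamma:\mathbb{R}\to G$
with $\gamma(s+1)=\theta\gamma(s)$.
Its graph covers a circle $C\subset M_\theta$ representing $w$.
The sections form a convex set, since $\theta$ is affine.
For $i=0,1$ let
\[\Phi^\gamma_i(v,s)=(\gamma(s)\cdot R(\alpha_is)v,\;s).\]
Then $\Phi_i^\gamma(v,s+1)=w\Phi^\gamma_i(v,s)$,
and so $\Phi_i^\gamma$ defines a homeomorphism $\mathbb{R}^3\times S^1\to\widehat M$,
where $S^1=\mathbb{R}/\mathbb{Z}$.
For a small round ball $D^3$ it maps $D^3\times S^1$
onto a tubular neighbourhood of $C$ in $M_\theta$.
Surgery on this framed circle gives a simply connected manifold with Euler characteristic 2,
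which is $S^4$ by (a).
The core of the new $S^2\times D^2$ is a fibred knot $K_i=K_i(\theta)$,
with closed fibre $F$, group $\pi_\theta$ and meridian $w$.
By convexity it does not depend on $\gamma$.
The two framings differ by one full turn,
so $K_1$ is the Gluck reconstruction of $K_0$,
and these knots are reflexive if and only if they are equivalent.

Conversely, let $K$ be any 2-knot whose group has commutator subgroup $\Gamma$,
and let $M(K)$ be the result of surgery on $K$.
A meridian acts on $\Gamma$ as some $\theta\in N$, by Lemma 1.
By (b) there is a homeomorphism from $M(K)$ to the mapping torus $M_\theta$
which takes the meridian to $w$.
As $M(K)$ is orientable and has first homology $\mathbb{Z}$,
$\theta$ is meridianal.
By (a), $K$ is equivalent to $K_0(\theta)$ or $K_1(\theta)$.
Here we are free to conjugate $\theta$ by any automorphism of $\Gamma$.

\section{comparing the angles}

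Let $(\phi,\delta)$ be a symmetry of $\theta$, and let $B$ be the orthogonal part of $\phi$.
Since $BAB^{-1}=A^\delta$, the matrix $B$ preserves $\ell$.
Let $\varepsilon=\pm1$ be its determinant on the plane $\ell^\perp$.
Then
\[BR(a)B^{-1}=R(\varepsilon a)\quad\text{and}\quad B|_\ell=\varepsilon\det B.\]
A homeomorphism $(S^4,K_i)\to(S^4,K_j)$ induces an automorphism of $\pi_\theta$
which sends $w$ to $w^{\pm1}$.
We take basepoints close to the knots,
so that this automorphism is well defined up to conjugation by powers of $w$.

\begin{theorem}
Let $\theta$ be meridianal, and let $i,j\in\{0,1\}$.
\begin{enumerate}
\item For each homeomorphism $H:(S^4,K_i)\to(S^4,K_j)$ there is a symmetry $(\phi,\delta)$
such that $\phi$ and $H$ induce the same automorphism of $\Gamma$ and
$\varepsilon\alpha_i=\delta\alpha_j$.
If $i=j$ then $H$ has type $(\det B,\delta)$.
\item If $(\phi,\delta)$ is a symmetry with $\phi^2=1$ and
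$\varepsilon\alpha_i=\delta\alpha_j$ then $K_i$ is equivalent to $K_j$.
If $i=j$ then $(S^4,K_i)$ has an involution of type $(\det B,\delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a symmetry $(\phi,\delta)$, let $f(p,s)=(\phi p,\delta s)$.
Conjugation by $f$ acts as $\phi$ on $\Gamma$ and sends $w$ to $w^\delta$,
so $f$ descends to $\widehat M$ and to $M_\theta$.
If $\gamma$ is a section then so is $\gamma'(s)=\phi\gamma(\delta s)$,
and substitution gives
\begin{equation}
f\Phi_i^\gamma=\Phi_j^{\gamma'}T,\quad\text{where}\quad
T(v,s)=(R(\kappa s)Bv,\;\delta s)\tag{$*$}
\end{equation}
and $\kappa=\varepsilon\alpha_i-\delta\alpha_j$.
Moreover $\kappa$ is $0$ or $\pm2\pi$.
This is clear if $\varepsilon=\delta$.
If $\varepsilon=-\delta$ then $A^\varepsilon=BAB^{-1}=A^\delta$ gives $A^2=I$,
so $\alpha_0=\pi=-\alpha_1$, and it is again clear.

Under the hypotheses of (2) we may replace $\gamma$ by $\frac12(\gamma+\gamma')$,
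so that $\gamma'=\gamma$.
Then $f$ is an involution of $M_\theta$ which preserves the tubular neighbourhood of $C$.
By $(*)$ it is given there, in the framings $i$ and $j$,
by the product map $(v,s)\mapsto(Bv,\delta s)$.
Its restriction to the exterior therefore extends as a product of orthogonal maps
across $S^2\times D^2$.
This proves (2).

Now let $H$ be as in (1).
By (a), and since maps $S^2\to O(2)$ are null homotopic,
we may isotope $H$ to be a product on $S^2\times D^2$.
Coning the first factor, we extend its restriction to the exterior to
a self-homeomorphism of $M_\theta$ which is a product on $D^3\times S^1$,
in the framings $i$ and $j$.
Let $\widetilde H$ be a lift to $\mathbb{R}^4$ which preserves the graph of $\gamma$.
Conjugation by $\widetilde H$ is an automorphism of $\pi_\theta$
sending $w$ to some $w^\delta$.
By Lemma 1 it is also conjugation by the map $f$ of some symmetry $(\phi,\delta)$.

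Since $\pi_\theta$ acts affinely, the straight line homotopy from $\widetilde H$ to $f$
descends to $M_\theta$.
In particular $H$ has degree $\delta\det B$ on the exterior, which gives its type when $i=j$.
Since $M_\theta$ is compact, the tracks of this homotopy have bounded length,
and so the induced homotopy on $\widehat M$ is proper.
Also $\Phi_j^{\gamma'}$ is isotopic to $\Phi_j^\gamma$, by convexity.
Hence by $(*)$ the self-homeomorphisms
$S=(\Phi_j^\gamma)^{-1}\widetilde H\Phi_i^\gamma$ and $T$
of $\mathbb{R}^3\times S^1$ are properly homotopic.

Both $S$ and $T$ preserve the core $\{0\}\times S^1$,
and a proper homotopy keeps a sufficiently large $S^2\times S^1$ away from the core.
Thus they are homotopic as self-maps of
$(\mathbb{R}^3\setminus\{0\})\times S^1\simeq S^2\times S^1$.
But $S$ is a product near the core.
By (c), $\kappa\not=\pm2\pi$, and so $\kappa=0$.
\end{proof}

\begin{cor}
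If $K_0(\theta)$ is reflexive then $\alpha_0=\pi$
and $\theta$ has a symmetry with $\varepsilon=-\delta$.
\end{cor}

\begin{proof}
We must have $\varepsilon\alpha_0=\delta(\alpha_0-2\pi)$.
\end{proof}

\section{normal forms in the flat case}

Let $D_i$ be the half-turn about $\mathbb{R}e_i$, with indices taken {\it mod} $(3)$.
The Hantzsche-Wendt group $\Gamma=G_6$ consists of the translations by $2\mathbb{Z}^3$
and the screw motions $(v,D_i)$ with $v\in e_i+e_{i+1}+2\mathbb{Z}^3$.
Its abelianization is $(Z/4Z)^2$.
Its normalizer is well known (see \cite{Zn}, or \S6 of \cite{Hi10}),
and is easily found in these coordinates.

\begin{lemma}
An isometry $(b,B)$ is in $N$ if and only if $B$ is a signed permutation matrix and
$b\in\mathbb{Z}^3$ or $b\in(\mathbb{Z}+\frac12)^3$,
according as the underlying permutation is even or odd.
\end{lemma}

\begin{proof}
The orthogonal matrices preserving $2\mathbb{Z}^3$ are the signed permutation matrices.
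If $Be_i=\pm e_j$ then $(b,B)$ conjugates $(v,D_i)$ to
\[(Bv+2b_{j-1}e_{j-1}+2b_{j+1}e_{j+1},\;D_j).\]
Modulo $2\mathbb{Z}^3$, the vector $B(e_i+e_{i+1})$ is $e_j+e_{j+1}$
if the permutation is even and $e_j+e_{j-1}$ if it is odd.
So the condition is that the coordinates of $2b$ be all even in the first case
and all odd in the second.
\end{proof}

For $m\in\mathbb{Z}$ let $\theta_m(p_1,p_2,p_3)=(p_3+m,p_1,p_2)$.
The orthogonal part $A$ of $\theta_m$ is a rotation through $\frac{2\pi}3$
about $\ell=\mathbb{R}(1,1,1)$, and $\theta_m^3$ is translation by $m(1,1,1)$.
Let $G(+)=\pi_{\theta_0}$ and $G(-)=\pi_{\theta_1}$.
Write $t$ for the stable letter of either group,
and $u\in G_6$ for translation by $2e_1$.

\begin{theorem}
The isometries $\theta_m$ with $m\geq0$ represent the conjugacy classes
of meridianal elements of $N$, without repetition.
The $2$-knot groups with commutator subgroup $G_6$ are $G(+)$ and $G(-)$.
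In each, the elements $u^nt$ with $n\geq0$ represent the strict weight orbits in $G_6t$,
without repetition.
\end{theorem}

\begin{proof}
The quotient of the 2-group $H_1(G_6)$ by $2H_1(G_6)$
is the holonomy group $\{I,D_1,D_2,D_3\}$.
Hence an orientation preserving element of $N$ is meridianal if and only if
it permutes the $D_i$ cyclically.
Its orthogonal part is then a rotation of the cube of order 3.
These are all conjugate, so by Lemma 3 we may assume that the element is $(b,A)$,
with $b\in\mathbb{Z}^3$.

Conjugation by a translation $a\in\mathbb{Z}^3$ adds $a-Aa$ to $b$,
and this may be any integer vector with coordinate sum 0.
Thus $(b,A)$ is conjugate to $\theta_m$, where $m=b_1+b_2+b_3$.
Conjugation by $-I$ changes the sign of $m$,
while $|m|$ is determined by the length of the translation $\theta_m^3$.

Finally $u\theta_m=\theta_{m+2}$,
and $\theta_m$ has order 3 or 6 in $Out(G_6)$, according as $m$ is even or odd.
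So there are exactly two groups, and $u^nt$ acts as $\theta_{2n}$ in $G(+)$
and as $\theta_{2n+1}$ in $G(-)$.
\end{proof}

Theorems 4 and 8 of \cite{Hi10} allow all $n\in\mathbb{Z}$,
and overlook the effect of $-I$.
(For instance, the automorphism $\omega$ in Lemma 6 of that paper commutes with $ja$
and inverts $x^2$.)

\section{2-knots with closed fibre $HW$}

The $r$-twist spin $\tau_rk$ of a classical knot $k$ is fibred,
its closed fibre is the $r$-fold branched cyclic cover of $k$,
and the $r$th power of a meridian is central \cite{Ze}.
Since $\theta_m$ has infinite order when $m\not=0$,
the knots with $m=0$ are $\tau_34_1$ and its Gluck reconstruction,
and no knot with $m>0$ is a twist spin.

\begin{theorem}
Let $K$ be a $2$-knot whose group has commutator subgroup $G_6$,
with meridian acting as $\theta_m$.
Then $K$ is not reflexive, and is strongly $+$amphicheiral.
If $m\not=0$ it is neither $-$amphicheiral nor invertible.
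If $m=0$ it is strongly $-$amphicheiral, and is invertible but not strongly invertible.
\end{theorem}

\begin{proof}
Since $\alpha_0=\frac{2\pi}3$, the Corollary shows that $K$ is not reflexive.

The half-turn $\phi(p)=(\frac12-p_3,\frac12-p_2,\frac12-p_1)$ is in $N$, by Lemma 3,
and $\phi\theta_m\phi(p)=(p_2,p_3,p_1-m)=\theta_m^{-1}(p)$.
Here $\varepsilon=\delta=-1$ and $\det B=1$,
so $K$ is strongly $+$amphicheiral, by Theorem 2(2).

By Theorem 2(1), each self-homeomorphism of $(S^4,K)$ gives a symmetry
with $\varepsilon=\delta$.
If $m\not=0$ then $\theta_m^3$ is a nontrivial translation along $\ell$,
so $B|_\ell=\delta$.
Hence $\det B=1$, and $K$ is neither $-$amphicheiral nor invertible.

If $m=0$ then $(-I,1)$ is a symmetry with $\varepsilon=1$.
So $K$ is strongly $-$amphicheiral, and composing the two involutions shows
that it is invertible.
Suppose that $(\phi,-1)$ comes from an involution of type $(-1,-1)$, with $\phi=(b,B)$.
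Then $\phi^2$ is a power of $\theta_0$, so $\phi$ has finite order.
On the other hand $\phi$ preserves the fixed line $\ell$ of $\theta_0$,
and $B|_\ell=\varepsilon\det B=1$, so $\phi$ translates $\ell$ by $b$.
Since $B$ inverts $A$ its underlying permutation is odd,
and so $b\not=0$, by Lemma 3.
This is a contradiction.
\end{proof}

\section{normal forms in the $Nil$ case}

The $Nil$-manifolds with base $S(3,3,3)$ are the manifolds $M(e,\eta)$ with groups
\[\Gamma=\Gamma(e,\eta)=\langle h,x,y,z\mid x^3=y^3=z^{3\eta}=h,~xyz=h^e\rangle,\]
where $\eta=\pm1$ and $q=3e-\eta-2\not=0$.
Abelianizing gives $H_1(\Gamma)\cong Z/3Z\oplus Z/3qZ$,
which has odd order if and only if $e$ is even.

Let $\omega=\exp(2\pi i/3)$, $E=\mathbb{Z}[\omega]$ and $L=(1-\omega)E=\sqrt{-3}E$.
After a change of coordinates in $Nil$ covering a similarity of the plane,
$P$ is the group of maps $\zeta\mapsto\omega^r\zeta+l$, with $l\in L$.
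Its centres of rotation are the points of $E$,
and the three cone points are the classes in $E/L\cong Z/3Z$.
We take $0$ to be the centre of the rotation $\bar z$.

If $g\in\Gamma$ covers the rotation through $\frac{2\pi}3$ about $c\in E$
then $g^3=h^{\beta(c)}$, where the Seifert invariant $\beta(c)$
is well defined {\it mod} $(3)$.
Up to a common sign, $\beta$ is $\eta$ on $L$ and $1$ on the other two classes.
A lift of such a rotation is determined by its cube, and these rotations generate $P$,
so $\Gamma$ is determined by $h$ and $\beta$.
An isometry $\phi$ of $Nil$ either preserves both $h$ and the sense of rotation
or inverts both.
Hence $\phi\in N$ if and only if $\bar\phi$ preserves $E$ and $\beta$.
By Lemma 1 we may therefore identify $Aut(\Gamma)$ with the group of maps
\[\zeta\mapsto\mu\zeta+b\quad\text{and}\quad\zeta\mapsto\mu\bar\zeta+b,\]
where $\mu^6=1$, and $b\in E$ if $\eta=1$, while $b\in L$ if $\eta=-1$.

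Call an integer $m$ {\it admissible\/} if $\eta=1$ or $3$ divides $m$.
For such $m$ let $\theta_m\in N$ be a lift of $\zeta\mapsto\bar\zeta-m\omega$.
Its orthogonal part is $A=diag[1,-1,-1]$, with axis $\ell=\mathbb{R}e_1$,
and $\bar\theta_m^2$ is translation by $m$.
We take $\theta_0=(0,A)$.
Let $u\in\Gamma$ be a lift of translation by $1-\omega$,
and write $t$ for the stable letter of $\pi_{\theta_0}$ or $\pi_{\theta_1}$.

\begin{theorem}
There are meridianal isometries if and only if $e$ is even.
Their conjugacy classes in $Aut(\Gamma)$ are then represented, without repetition,
by the $\theta_m$ with $m\geq0$ admissible.
The corresponding knot groups are $\pi(e,\eta)=\pi_{\theta_0}$ and,
if $\eta=1$, one further group $\pi_{\theta_1}$.
The strict weight orbits in $\Gamma t$ are represented, without repetition,
by the elements $u^nt$, with $n\geq0$ for $\pi(e,\eta)$
and $n\in\mathbb{Z}$ for $\pi_{\theta_1}$.
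\end{theorem}

\begin{proof}
By \S1 we need only consider $\bar\theta(\zeta)=\mu\bar\zeta+b$.
The finite group $H_1(\Gamma)$ has an invariant filtration whose quotients are
the image of $\langle h\rangle$, $L/(1-\omega)L\cong Z/3Z$ and $P/L\cong Z/3Z$.
On these $\theta$ acts as $-1$, $-\mu$ and $-1$, respectively.
Thus $\theta$ is meridianal if and only if $H_1(\Gamma)$ has odd order and
$\mu\equiv1$ {\it mod} $L$, that is, $e$ is even and $\mu^3=1$.

Conjugating by $\zeta\mapsto\mu\zeta$, we may assume that $\mu=1$.
Let $m=b+\bar b$, which is divisible by 3 if and only if $b\in L$.
Conjugation by a translation $l\in L$ adds $l-\bar l$ to $b$,
and this may be any element of $\sqrt{-3}\,\mathbb{Z}=E\cap i\mathbb{R}$.
So $\bar\theta$ is conjugate to $\bar\theta_m$.
Conjugation by $\zeta\mapsto-\zeta$ changes the sign of $m$,
while $|m|$ is the length of the translation $\bar\theta^2$.

Finally, multiplying $\theta$ on the left by $u$ adds 3 to $m$,
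and $\theta_m$ has order 2 or 6 in $Out(\Gamma)$,
according as $3$ does or does not divide $m$.
So the groups are as stated, and $u^nt$ has invariant $|3n|$ in $\pi_{\theta_0}$
and $|3n+1|$ in $\pi_{\theta_1}$.
\end{proof}

The group $\pi_{\theta_1}$ and its weight orbits were found in \cite{HH}.

\section{only the 2-twist spins are reflexive}

For $e$ even, $M(e,\eta)$ is the 2-fold branched cover of a Montesinos knot $k(e,\eta)$.
Since $\bar\theta_m$ has infinite order when $m\not=0$,
the 2-twist spin $\tau_2k(e,\eta)$ has $m=0$.

\begin{theorem}
Let $K$ be a $2$-knot whose group has commutator subgroup $\Gamma(e,\eta)$,
with meridian acting as $\theta_m$.
Then $K$ is reflexive if and only if $m=0$,
in which case it is equivalent to $\tau_2k(e,\eta)$.
For every $m$ it is strongly $+$amphicheiral,
and is neither $-$amphicheiral nor invertible.
\end{theorem}

\begin{proof}
Every symmetry $(\phi,\delta)$ has $\det B=1$.
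Hence $K$ is neither $-$amphicheiral nor invertible, by Theorem 2(1),
and $\varepsilon=B|_\ell$.

If $m\not=0$ then $\bar\phi$ conjugates $\bar\theta_m^2$, which is translation by $m$,
to translation by $\delta m$.
So $\varepsilon=\delta$ for every symmetry, and $K$ is not reflexive, by the Corollary.
If $m=0$ then $\theta_0^2=1$, so $(id,-1)$ is a symmetry,
with $\varepsilon\alpha_0=\pi=\delta\alpha_1$.
Thus $K_0$ and $K_1$ are equivalent, by Theorem 2(2).

The reflection $\zeta\mapsto-\bar\zeta$ conjugates $\bar\theta_m$ to its inverse,
and so lifts to a symmetry $(\phi,-1)$, by Lemma 1.
The vertical translation $\phi^2$ is both centralized and inverted by $\phi$,
and so is trivial.
Since $\varepsilon=-1=\delta$, the knot is strongly $+$amphicheiral, by Theorem 2(2).
\end{proof}

For example, the two surgeries on a circle representing $ut$ in $M(\tau_2k(e,\eta))$
give inequivalent fibred knots with the same exterior.
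This contradicts Theorem 12 of \cite{Hi10}.
The error lies in Lemma 1 of that paper,
which seeks to transfer reflexivity from the 2-twist spin
to the other knots with the same knot manifold.
Its proof needs a twisting homeomorphism which is the identity
on a {\it neighbourhood\/} of a fibre.
The map used there is our $(id,-1)$.
This fixes a fibre but exchanges its two sides,
and so cannot be made the identity near it.

\section{doubly slice knots}

A 2-knot is {\it doubly slice\/} (or doubly null-concordant)
if it is the equatorial section of a trivial 3-knot in $S^5$.
If $K$ is doubly slice and its group $\pi$ has $\pi'/\pi''$ finite then
$\pi'/\pi''$ is the direct sum of two subgroups which are invariant under the meridian
and are dual to each other under the Farber-Levine pairing \cite{Le,St}.
In particular, the two summands are isomorphic as groups.
We recall Hillman's deduction of the next result from this,
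since it applies equally to the knots of \cite{HH}.

\begin{theorem}
A $2$-knot whose group has commutator subgroup $G_6$ or $\Gamma(e,\eta)$
is doubly slice if and only if its group is $\pi(0,-1)\cong\pi\tau_29_{46}$.
\end{theorem}

\begin{proof}
A meridian acts irreducibly on $H_1(G_6)/2H_1(G_6)$,
so $H_1(G_6)$ has no splitting of the required kind.
The group $Z/3Z\oplus Z/3qZ$ is the sum of two isomorphic groups only if $|q|=1$,
which forces $(e,\eta)=(0,-1)$.
By Theorem 6 the knot group is then $\pi(0,-1)$.

Conversely, $k(0,-1)=9_{46}$ is a section of a trivial 2-knot \cite{Su},
and twist spinning the latter exhibits $\tau_29_{46}$ as a section of a trivial 3-knot.
Surgery on this 3-knot embeds $M=M(\tau_29_{46})$ in $S^1\times S^4$,
with an isomorphism on $H_1$.
By \S2, any knot $K$ with the same group comes from surgery on a framed circle in $M$.
This circle is isotopic in $S^1\times S^4$ to $S^1\times\{*\}$.
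So surgery on the pair gives $S^4\subset S^5$, which is standard by the Schoenflies theorem,
together with a trivial 3-knot meeting $S^4$ in $K$.
\end{proof}

In \cite{Hi10} the same conclusion is stated for all nontrivial knots
with torsion-free solvable group.
It does not extend that far:
Fox's knot is a ribbon knot, hence the double of a disc knot,
and so is doubly slice, by Theorem B of \cite{Le}.
We have not considered the other closed fibres here.

\end{document}
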